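\documentclass[preprint,12pt]{elsarticle}
\usepackage{hyperref}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Span}{\mathop{\mathrm{span}}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Regular poset representations of infinite groups via Haar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a group. A regular poset representation of $R$ is a partially ordered set whose automorphism group is isomorphic to $R$ and acts regularly on it. A finite group has such a representation only when its order is at most $2$. Barmak has asked which infinite groups have one.

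We solve this problem for finitely generated groups. Such a group, of order greater than $2$, admits a regular poset representation if and only if it is generated by a subsemigroup that does not contain the identity. The proof translates the connection set of a rigid Haar graph until it becomes the set of covers of the identity in an invariant partial order.

The method also gives a regular poset representation of every group, of any cardinality, that has an unbounded quasimorphism. This includes all non-torsion nilpotent groups and all acylindrically hyperbolic groups. On the other hand, we show that in our criterion ``finitely generated'' cannot be weakened to ``countable''.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

\subsection{Background}

Groups, digraphs and posets in this paper may be infinite. A permutation group is \textbf{\emph{semiregular}} if only its identity element fixes a point, and \textbf{\emph{regular}} if in addition it is transitive.

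For a subset $S$ of a group $R$, the \textbf{\emph{Cayley digraph}} $\Cay(R,S)$ has vertex set $R$, and its arcs are the pairs $(g,h)$ with $g^{-1}h\in S$. The left translations $x\mapsto gx$ form a regular group of automorphisms of $\Cay(R,S)$. If there are no other automorphisms, then $\Cay(R,S)$ is a \textbf{\emph{DRR}} (digraphical regular representation). An undirected DRR is a \textbf{\emph{GRR}}.

Babai~\cite{Babai78,Babai80} showed that all groups have a DRR, apart from five finite ones. The classification of the groups having a GRR was completed by Godsil~\cite{Godsil} for finite groups and by Leemann and de la Salle~\cite{LdlS} for finitely generated groups. A recent preprint of Sutherland~\cite{Sutherland} treats all infinite groups.

The study of posets from this point of view goes back to Birkhoff~\cite{Birkhoff}. Babai~\cite{Babai78,Babai80} deduced from his work on DRRs that, with finitely many exceptions, every group is the automorphism group of a poset on which it acts semiregularly with three orbits. Morris and Spiga~\cite{MS} used Haar graphs to reduce three orbits to two for all but finitely many finite groups. For finite groups of order greater than $2$ one cannot do better, because an orbit in a finite poset is an antichain.

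An infinite group can act on a poset with a single orbit, as $\mathbb Z$ acts on itself. The aim of this paper is to show that Haar graphs also control this case.

\subsection{Regular poset representations}

A \textbf{\emph{regular poset representation}} of $R$ is a poset whose automorphism group is isomorphic to $R$ and is regular. The second part of the problem posed in the introduction of Barmak's paper~\cite{Barmak} is the following.
\begin{quote}
Classify the infinite groups that admit a regular poset representation.
\end{quote}
Two sources of examples are known. The totally ordered examples were studied in~\cite{Ohkuma,GGHS}, and their groups embed in $\mathbb R$. Barmak~\cite{Barmak} proved that $N\rtimes\mathbb Z$ is an example whenever $N\not\cong C_2$ has a semiregular representation with two orbits on a poset of height one. As far as we know, every infinite group previously shown to admit a regular poset representation has a non-trivial homomorphism to $\mathbb R$.

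A \textbf{\emph{cone}} in $R$ is a non-empty subsemigroup $P$ with $1\notin P$. It is a \textbf{\emph{generating cone}} if $\langle P\rangle=R$. Every element of a cone has infinite order. A non-trivial group has a generating cone exactly when it has a connected Cayley digraph without directed cycles.

Our main result solves Barmak's problem for finitely generated groups.

\begin{theorem}\label{thm:main}
Let $R$ be a finitely generated group with $|R|>2$. Then the following are equivalent:
\begin{enumerate}
\item\label{main1} $R$ admits a regular poset representation;
\item\label{main2} $R$ has a generating cone;
\item\label{main3} there is a finite subset $S$ of $R$ such that $\Cay(R,S)$ is a DRR and is the Hasse diagram of a regular poset representation of $R$.
\end{enumerate}
Moreover, the set $S$ in~\eqref{main3} can be found inside any given generating cone.
\end{theorem}

The groups of order at most $2$ are represented by antichains. Condition~\eqref{main2} is often easy to decide, and it can hold for perfect groups.

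\begin{corollary}\label{cor:fg}
\begin{enumerate}
\item\label{fg1} Every finitely generated left-orderable group admits a regular poset representation, and so does $\mathrm{SL}_n(\mathbb Z)$ for $n\ge2$.
\item\label{fg2} A finitely generated virtually abelian group $R$ with $|R|>2$ admits a regular poset representation if and only if $R/R'$ is infinite.
\end{enumerate}
\end{corollary}
\begin{proof}
In a non-trivial left-ordered group, the positive elements form a generating cone. The elementary matrices $I+E_{ij}$ with $i\neq j$ generate $\mathrm{SL}_n(\mathbb Z)$, and a non-empty product of them has a positive off-diagonal entry. This proves~\eqref{fg1}.

If $R/R'$ is infinite, then $R$ maps onto $\mathbb Z$, and the preimage of the positive integers is a generating cone. Suppose now that $R/R'$ is finite and that $P$ is a generating cone. Let $A$ be a free abelian normal subgroup of finite index, so that $A\ne R$. The transfer $R\to A$ is trivial, and hence $\prod_{g\in R/A}a^g=1$ for every $a\in A$.

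As $R/A$ is finite, $P$ maps onto $R/A$. Choose representatives $q_1,\dots,q_k\in P$ of the non-identity cosets of $A$, and $p_1,\dots,p_k\in P$ with $p_iq_i\in A$. Put $c=\prod_ip_iq_i\in P\cap A$. Then $P$ contains
$$\prod_i p_icq_i=\prod_i(p_iq_i)c^{q_i}=c\prod_ic^{q_i}=1,$$
a contradiction.
\end{proof}

\subsection{Groups that are not finitely generated}

For a subset $S$ of $R$, we write $S^k$ for the set of products of $k$ elements of $S$, and $S^+=\bigcup_{k\ge1}S^k$. We call $S$ \textbf{\emph{atomic}} if $S\cap S^k=\emptyset$ for every $k\ge2$. Subsets of atomic sets are atomic, and so are their preimages under homomorphisms. The next result extends the existence part of Theorem~\ref{thm:main} to arbitrary cardinalities.

\begin{theorem}\label{thm:general}
Let $R$ be a group with a generating set $X$ that contains the identity and an element of infinite order. If $tX^9$ is atomic for some $t\in R$, then $R$ admits a regular poset representation.
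\end{theorem}

A \textbf{\emph{quasimorphism}} is a map $q:R\to\mathbb R$ for which there is a constant $D$ with $|q(gh)-q(g)-q(h)|\le D$ for all $g,h\in R$.

\begin{corollary}\label{cor:quasi}
A group $R$ admits a regular poset representation in each of the following cases:
\begin{enumerate}
\item\label{q1} $R$ has an unbounded quasimorphism;
\item\label{q2} $R$ has a finitely generated quotient with a generating cone.
\end{enumerate}
\end{corollary}
\begin{proof}
In case~\eqref{q1}, we may replace the quasimorphism by its homogenisation~\cite[Section~2.2]{Calegari}. Thus $q\neq0$ and $q(g^m)=mq(g)$ for all $g\in R$ and $m\in\mathbb Z$. Choose $s$ with $c=q(s)>0$, and let
$$X=\{g\in R\mid |q(g)|\le c+D\}.$$
Then $1,s\in X$, and $s$ has infinite order. Each $g\in R$ satisfies $gs^{-m}\in X$ for some $m$, so $X$ generates $R$.

On $X^9$ we have $|q|\le M$, where $M=9(c+2D)$. Let $t$ be a power of $s$ with $q(t)>3M+4D$. On $tX^9$ the value of $q$ is within $M+D$ of $q(t)$. On a product of two or more elements of $tX^9$ it is at least
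$$2(q(t)-M-D)-D>q(t)+M+D.$$
Hence $tX^9$ is atomic, and Theorem~\ref{thm:general} applies.

In case~\eqref{q2}, let $Y$ be a finite generating set of the quotient contained in a cone, and let $X$ be the preimage of $Y\cup\{1\}$ in $R$. By Lemma~\ref{lem:translate} below, some left translate of $(Y\cup\{1\})^9$ is atomic. Its preimage contains a left translate of $X^9$, so Theorem~\ref{thm:general} applies again.
\end{proof}

\begin{corollary}
Every acylindrically hyperbolic group admits a regular poset representation. A nilpotent group of order greater than $2$ admits one if and only if it is not a torsion group.
\end{corollary}
\begin{proof}
Every acylindrically hyperbolic group has an unbounded quasimorphism~\cite{BF,Osin}. A non-torsion nilpotent group has non-torsion abelianisation, and therefore has a non-zero homomorphism to $\mathbb Q$. Now use Corollary~\ref{cor:quasi}. Torsion groups are excluded by Lemma~\ref{lem:necessary} below.
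\end{proof}

A generating cone is necessary for every group of order greater than $2$, and one might expect it to be sufficient as well. It is not.

\begin{theorem}\label{thm:counter}
There exist groups that have a generating cone and do not admit a regular poset representation. Such a group can be chosen to be
\begin{enumerate}
\item\label{counter1} countable, or
\item\label{counter2} metabelian and left-orderable, of cardinality $\aleph_1$.
\end{enumerate}
\end{theorem}

So the finiteness hypothesis in Theorem~\ref{thm:main} cannot be dropped. We do not have a necessary and sufficient condition that is valid for all groups, and that part of Barmak's problem remains open.

\subsection{The role of Haar graphs}

Two things are required of the set $S$ in Theorem~\ref{thm:main}. It needs enough relations among its elements to force rigidity, and it must be atomic. Haar graphs let us meet these requirements one at a time. Translating the connection set does not change a Haar graph, whereas it can turn a non-atomic set into an atomic one.

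The rigidity argument is that of Morris and Spiga~\cite[Lemma~3.1 and Proposition~3.3]{MS}. They place in the connection set a run of powers of an element $s$ followed by one isolated power, recover the cosets of $\langle s\rangle$ by counting common neighbours, and then identify a further generator from a small piece in its coset. Barmak~\cite{Barmak} uses related counts. He also records that rigidity is unaffected by translating the connection set, and that a rigid Haar graph yields a DRR. For groups that are not finitely generated we use a well-ordered chain of subgroups, a familiar device in this subject; see~\cite{Babai78,Sutherland}.

\section{Elementary results}

In this section we describe invariant partial orders, give an obstruction to their rigidity, and link them with Haar graphs.

A cone $P$ in $R$ defines a poset $(R,P)$ on the set $R$, in which $g<h$ if and only if $g^{-1}h\in P$. Left translations are automorphisms of $(R,P)$. We say that $P$ is \textbf{\emph{regular}} if $(R,P)$ has no other automorphisms.

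\begin{lemma}\label{lem:necessary}
Let $|R|>2$. Then $R$ admits a regular poset representation if and only if it has a regular cone. Every regular cone is a generating cone.
\end{lemma}
\begin{proof}
A regular cone gives a regular poset representation. Conversely, given such a representation, identify its underlying set with $R$ so that the automorphisms are the left translations. The poset is not an antichain, because the symmetric group on more than two points is not regular. Hence $P=\{g\mid 1<g\}$ is a cone, and the poset is $(R,P)$.

Let $P$ be a regular cone and suppose that $H=\langle P\rangle$ is a proper subgroup.\footnote{The connectedness of the poset is also noted in~\cite{Barmak}.} No element of $H$ is comparable with an element outside $H$. Multiplying the points of $H$ on the left by a fixed element of $P$, and fixing all other points, therefore gives a non-identity automorphism with a fixed point. This is a contradiction.
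\end{proof}

The next lemma is the analogue for posets of the generalised wreath product obstruction for Cayley graphs; see for instance~\cite{DSV}. It is needed only for Theorem~\ref{thm:counter}.

\begin{lemma}\label{lem:wreath}
A cone $P$ in $R$ is not regular in either of the following cases:
\begin{enumerate}
\item\label{w1} there are subgroups $1<K\le H<R$, with $K$ normal in $R$, such that $P\setminus H$ is a union of cosets of $K$;
\item\label{w2} $P$ contains a non-central element $w$ such that $\langle w\rangle$ is normal in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case~\eqref{w1}, fix $k\in K\setminus\{1\}$. Put $\varphi(g)=kg$ for $g\in H$ and $\varphi(g)=g$ for $g\notin H$. If $g$ and $h$ are both in $H$, or both outside $H$, then $\varphi(g)^{-1}\varphi(h)=g^{-1}h$. Otherwise, these two elements lie in the same coset of $K$, and this coset is disjoint from $H$. So $\varphi$ is an automorphism of $(R,P)$, and it is not a translation.

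In case~\eqref{w2}, $w$ has infinite order. Hence $H={\bf C}_R(w)$ has index $2$, and every element outside $H$ inverts $w$. If $x\in P\setminus H$, then $xw$ and $xw^{-1}=wx$ lie in $P\setminus H$. So~\eqref{w1} holds with $K=\langle w\rangle$.
\end{proof}

For $F\subseteq R$, the \textbf{\emph{Haar graph}} $\Haar(R,F)$ is the bipartite graph with parts $R\times\{-1\}$ and $R\times\{1\}$ in which the neighbourhood of $(g,-1)$ is $gF\times\{1\}$.\footnote{This is the mirror image of the convention in~\cite{MS}, where $R$ acts on the right.} Let $\Aut(\Haar(R,F))_0$ be the group of automorphisms that fix each part setwise. Its elements are the pairs $(\psi,\varphi)$ of permutations of $R$ such that
\begin{equation}\label{eq:pair}
\varphi(gF)=\psi(g)F\qquad\text{for all }g\in R.
\end{equation}
We call $F$ \textbf{\emph{rigid}} if $\varphi$ is a left translation for every such pair.

For a finite subset $W$ of $R$, the number of common neighbours of the vertices in $W\times\{1\}$ is
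$$\nu(W)=|\{h\in R\mid hW\subseteq F\}|.$$
In particular, $\nu(\varphi(W))=\nu(W)$ whenever~\eqref{eq:pair} holds.

\begin{lemma}\label{lem:hasse}
Let $F$ be a non-empty rigid subset of $R$, and suppose that $S=tF$ is atomic for some $t\in R$. Then $S^+$ is a regular cone. Furthermore, $\Cay(R,S)$ is a DRR and is the Hasse diagram of $(R,S^+)$.
\end{lemma}
\begin{proof}
If $1\in S^k$ for some $k\ge1$, then $S\subseteq S^{k+1}$, which is impossible. So $S^+$ is a cone. An element $h$ covers $g$ in $(R,S^+)$ exactly when $g^{-1}h$ lies in $S^+\setminus S^+S^+=S$. Hence the Hasse diagram is $\Cay(R,S)$, and every automorphism of the poset is an automorphism of this digraph.

Let $\varphi\in\Aut(\Cay(R,S))$, and define $\psi(g)=\varphi(gt^{-1})t$. Then $\psi$ is a permutation of $R$, and
$$\varphi(gF)=\varphi(gt^{-1}S)=\varphi(gt^{-1})S=\psi(g)F.$$
Since $F$ is rigid, $\varphi$ is a left translation.
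\end{proof}

Our last elementary result says that a suitable $t$ always exists when $F$ is finite and its non-identity elements lie in a cone.

\begin{lemma}\label{lem:translate}
Let $P$ be a cone in $R$ and let $F$ be a finite non-empty subset of $P\cup\{1\}$. Then $tF$ is atomic for some $t\in P$.
\end{lemma}
\begin{proof}
We work in the poset $(R,P)$. The set $Y=F^{-1}F\cap(P\cup\{1\})$ is finite and contains $1$. Choose a maximal element $y$ of $Y$ and any $p\in P$, and put $t=yp$. Then $t\in P$ and $t>y\ge1$. By the maximality of $y$, no element of $F^{-1}F$ is greater than or equal to $t$.

Suppose that $tf=(tf_1)\cdots(tf_k)$, where $k\ge2$ and $f,f_1,\dots,f_k\in F$. Then
$$f_1^{-1}f=t\cdot f_2(tf_3)\cdots(tf_k)\in t(P\cup\{1\}).$$
Thus $f_1^{-1}f\ge t$, a contradiction.
\end{proof}

\section{Explicit constructions for finitely generated groups}\label{sec:explicit}

In this section we construct rigid sets from positive words in given generators. Positivity matters, because it keeps these sets within the scope of Lemma~\ref{lem:translate}.

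Let $s\in R$ have infinite order. For $n\ge2$, put
$$I_n=\{0,1,\dots,n\}\cup\{n+3\}\quad\text{and}\quad B_n=\{s^i\mid i\in I_n\}.$$

\begin{lemma}\label{lem:explicit}
Let $m\ge0$, and let $x_1,\dots,x_m\in R$ be such that the cosets $\langle s\rangle,x_1\langle s\rangle,\dots,x_m\langle s\rangle$ are distinct. Let $n\ge2$ with $n>m(m+1)$, and define
$$F=B_n\cup\bigcup_{j=1}^mx_j\{1,s,\dots,s^{j-1}\}.$$
If $(\psi,\varphi)\in\Aut(\Haar(R,F))_0$, then
$$\varphi(gs)=\varphi(g)s\quad\text{and}\quad\varphi(gx_j)=\varphi(g)x_j$$
for all $g\in R$ and $1\le j\le m$.
\end{lemma}
\begin{proof}
For $g\in R$ and $d\ne1$, the number $\nu(\{g,gd\})$ counts the elements $f\in F$ with $fd\in F$. If $d\notin\langle s\rangle$, then at least one of $f$ and $fd$ lies outside $B_n$. In this case
$$\nu(\{g,gd\})\le2|F\setminus B_n|=m(m+1)<n.$$
If $d=s^{\pm k}$ with $k\ge1$, then $f$ and $fd$ lie in the same left coset of $\langle s\rangle$, and
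$$\nu(\{g,gd\})=|I_n\cap(I_n+k)|+\sum_{j=1}^m\max\{j-k,0\}.$$
The first summand is $n$ when $k=1$, and is at most $n-1$ when $k\ge2$. The second summand does not increase with $k$. So, among pairs of distinct elements, $\nu$ takes its largest value exactly on the pairs $\{g,gs\}$.

It follows that $\varphi$ is an automorphism of the graph having these pairs as its edges. The components of this graph are the left cosets of $\langle s\rangle$, and each is a two-way infinite path. Hence $\varphi$ permutes these cosets, and for each $g\in R$ there is $\varepsilon_g\in\{-1,1\}$ with
$$\varphi(gs^i)=\varphi(g)s^{\varepsilon_gi}\qquad\text{for all }i\in\mathbb Z.$$

The set $gF$ meets $m+1$ left cosets of $\langle s\rangle$, in subsets of the distinct sizes $n+2,1,2,\dots,m$. Since $\varphi(gF)=\psi(g)F$, we obtain
\begin{align}
\varphi(gB_n)&=\psi(g)B_n,\label{eq:big}\\
\varphi(gx_j\{1,\dots,s^{j-1}\})&=\psi(g)x_j\{1,\dots,s^{j-1}\}.\label{eq:small}
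\end{align}
By~\eqref{eq:big}, $\varepsilon_gI_n$ is a translate of $I_n$. The isolated point is the largest element of $I_n$ and the smallest element of $-I_n$, so $\varepsilon_g=1$. Thus $\varphi(gs)=\varphi(g)s$ for all $g$, and~\eqref{eq:big} gives $\psi(g)=\varphi(g)$.

The left side of~\eqref{eq:small} is now $\varphi(gx_j)\{1,\dots,s^{j-1}\}$. As $s$ has infinite order, we conclude that $\varphi(gx_j)=\varphi(g)x_j$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $R$ be a finitely generated group with a generating cone $P$. Then $P\cup\{1\}$ contains a finite non-empty rigid subset of $R$.
\end{proposition}
\begin{proof}
Some finite subset of $P$ generates $R$. Write a minimal such subset as $\{s,x_1,\dots,x_m\}$. Then $s$ has infinite order and, by minimality, the cosets $\langle s\rangle,x_1\langle s\rangle,\dots,x_m\langle s\rangle$ are distinct. The set $F$ in Lemma~\ref{lem:explicit} is contained in $P\cup\{1\}$.

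Let $(\psi,\varphi)\in\Aut(\Haar(R,F))_0$. By that lemma, $\varphi$ commutes with right multiplication by each generator, and hence by each element of $R$. Therefore $\varphi(g)=\varphi(1)g$ for all $g\in R$.
\end{proof}

\section{Inductive constructions}\label{sec:inductive}

When $R$ is not finitely generated, we cannot attach longer and longer runs of powers of $s$ to the generators, because the connection set has to stay within a fixed power of $X$. Instead we repeat small patterns along a chain of subgroups. These patterns are then recognised as the finite sets with infinitely many common neighbours.

\begin{proposition}\label{prop:infinite}
Let $R$ be a group that is not finitely generated. Let $X$ be a generating set containing the identity and an element $s$ of infinite order. Then $X^9$ contains a non-empty rigid subset of $R$.
\end{proposition}
\begin{proof}
Let $\kappa$ be the least cardinality of a subset of $X$ that generates $R$, so that $\kappa$ is infinite. Enumerate such a subset in order type $\kappa$, and delete each term that lies in the subgroup generated by $s$ and the earlier terms. The remaining terms, together with $s$, generate $R$. So there are $\kappa$ of them, and they form a sequence $(x_\alpha)_{\alpha<\kappa}$. Put
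$$R_\alpha=\langle s,x_\beta\mid\beta<\alpha\rangle.$$
Then $x_\alpha\notin R_\alpha$ and $R=\bigcup_{\alpha<\kappa}R_\alpha$.

By a \emph{pattern} we mean one of the sets
$$B=B_5\quad\text{and}\quad A_{\beta\alpha}=\{1,s,s^2\}\cup\{x_\beta\}\cup\{x_\alpha,x_\alpha s\}\qquad(\beta<\alpha<\kappa).$$
All patterns are contained in $X^8$. We have $|B|=7$, while $A_{\beta\alpha}$ has six elements and meets three left cosets of $\langle s\rangle$, in subsets of sizes $3$, $1$ and $2$.

We choose sets $C_\gamma$, for $\gamma<\kappa$, with the following two properties: each $C_\gamma$ is empty or is a pattern contained in $R_\gamma$, and each pattern equals $C_\gamma$ for infinitely many $\gamma$. To do this, list the pairs consisting of a pattern and a natural number in order type $\kappa$, and recursively assign to each pair an unused index $\gamma$ for which the pattern lies in $R_\gamma$. This is possible, because $\kappa$ indices are suitable for each pattern and fewer than $\kappa$ have been used at each stage. Define
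$$F=\bigcup_{\gamma<\kappa}x_\gamma C_\gamma\subseteq X^9,$$
and note that $x_\gamma C_\gamma\subseteq R_{\gamma+1}\setminus R_\gamma$.

\smallskip
\noindent\textsc{Claim.} A finite set $W$ with $|W|\ge2$ has $\nu(W)$ infinite if and only if some left translate of $W$ is contained in a pattern.

\smallskip
\noindent If $hW$ is contained in a pattern, then $x_\gamma hW\subseteq F$ for infinitely many $\gamma$, and so $\nu(W)$ is infinite.

Suppose that no left translate of $W$ is contained in a pattern, and let $hW\subseteq F$. Let $\gamma$ be the largest index such that $hW$ meets $x_\gamma C_\gamma$. Since $hW\not\subseteq x_\gamma C_\gamma$, the set $hW$ also meets $R_\gamma$. Consequently $W^{-1}W=(hW)^{-1}(hW)$ is contained in $R_{\gamma+1}$ but not in $R_\gamma$. So $\gamma$ depends only on $W$, and $h$ lies in the finite set $x_\gamma C_\gamma W^{-1}$. This proves the claim.

\smallskip

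Let $(\psi,\varphi)\in\Aut(\Haar(R,F))_0$. By the claim, the sets $W$ of size $7$ with $\nu(W)$ infinite are the left translates of $B$. So $\varphi$ permutes these translates. As $gB=g'B$ implies $g=g'$, there is a permutation $\psi_0$ of $R$ with $(\psi_0,\varphi)\in\Aut(\Haar(R,B))_0$. Lemma~\ref{lem:explicit}, with $m=0$ and $n=5$, gives
\begin{equation}\label{eq:s}
\varphi(gs)=\varphi(g)s\qquad\text{for all }g\in R.
\end{equation}
In particular, $\varphi$ permutes the left cosets of $\langle s\rangle$.

The left translates of the sets $A_{\beta\alpha}$ are exactly the sets $W$ of size $6$ that have $\nu(W)$ infinite and do not lie in one left coset of $\langle s\rangle$. Hence, given $g\in R$ and $\beta<\alpha$, we have $\varphi(gA_{\beta\alpha})=g'A_{\beta'\alpha'}$ for some $g'\in R$ and some $\beta'<\alpha'$. Comparing the parts of sizes $3$, $1$ and $2$, and using~\eqref{eq:s}, we find that
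$$g'=\varphi(g),\qquad\varphi(gx_\beta)=\varphi(g)x_{\beta'},\qquad\varphi(gx_\alpha)=\varphi(g)x_{\alpha'}.$$

Thus, for each $g$, there is a strictly increasing map $\pi:\kappa\to\kappa$ with $\varphi(gx_\alpha)=\varphi(g)x_{\pi(\alpha)}$ for all $\alpha<\kappa$. The same argument, applied to $\varphi^{-1}$ and $\varphi(g)$, provides an inverse of $\pi$. A well-ordered set has no non-identity automorphism, so $\pi$ is the identity.

Together with~\eqref{eq:s}, this shows that $\varphi$ commutes with right multiplication by a generating set of $R$. Hence $\varphi$ is a left translation.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

We begin with Theorem~\ref{thm:main}.

\begin{proof}
Clearly~\eqref{main3} implies~\eqref{main1}, and~\eqref{main1} implies~\eqref{main2} by Lemma~\ref{lem:necessary}. Let $P$ be a generating cone. Proposition~\ref{prop:finite} gives a finite non-empty rigid set $F\subseteq P\cup\{1\}$. By Lemma~\ref{lem:translate}, there is $t\in P$ such that $S=tF$ is atomic. Then $S\subseteq P$, and $S$ satisfies~\eqref{main3} by Lemma~\ref{lem:hasse}.
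\end{proof}

We now prove Theorem~\ref{thm:general}.

\begin{proof}
Suppose first that $R$ is finitely generated. Since $1\in X$, the set $tX$ generates $R$ and is contained in $tX^9$. So $tX$ is atomic, $(tX)^+$ is a generating cone, and Theorem~\ref{thm:main} applies.

Otherwise, Proposition~\ref{prop:infinite} gives a non-empty rigid set $F\subseteq X^9$. Then $tF$ is atomic, and $(tF)^+$ is a regular cone by Lemma~\ref{lem:hasse}.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

By Lemma~\ref{lem:necessary}, it suffices to construct infinite groups that have generating cones, none of which is regular. In both examples we show that every generating cone satisfies a hypothesis of Lemma~\ref{lem:wreath}.

\subsection{A countable example}

We use the following result from Ol'shanskii's book~\cite[\S31]{Olshanskii}. If $\Phi$ is free of rank $2$, $r$ is a sufficiently large odd integer, and $\Phi^{(r)}$ is the subgroup generated by the $r$th powers, then $\Phi^{(r)}/[\Phi^{(r)},\Phi]$ is free abelian of countably infinite rank. Thus the finitely generated group $\Gamma_0=\Phi/[\Phi^{(r)},\Phi]$ has a central free abelian subgroup $V_0$ of infinite rank such that $\Gamma_0/V_0$ is a torsion group.

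Let $Z$ be free abelian with basis $z_1,z_2,\dots$, and let $E$ be an elementary abelian $2$-group with basis $e_1,e_2,\dots$. Put $\Gamma=\Gamma_0\times Z$ and $V=V_0\times Z$. Let $G=\Gamma\wr E$ be the restricted wreath product, and identify $\Gamma$ with the factor of the base group indexed by $1\in E$. Then $G$ is the union of the subgroups
$$G_n=\langle\Gamma_0,z_1,\dots,z_n,e_1,\dots,e_n\rangle\qquad(n\ge0).$$
For $n\ge1$, let $\chi_n:G\to\mathbb Z$ be the homomorphism that adds up the exponents of $z_n$ over all factors of the base group. It vanishes on $G_{n-1}$.

The finitely supported functions $E\to V$ form an abelian normal subgroup $A$ of $G$. It is central in the base group, and $G/A$ is a torsion group. We write $A$ and $V$ additively. We regard $V$ as a subgroup of $V\otimes\mathbb Q$, fix a basis $b_1,b_2,\dots$ of this vector space, and take all spans over $\mathbb Q$.

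Let $\theta_0$ be the trivial character of $E$. For $n\ge1$, let $\theta_n:E\to\{-1,1\}$ be the character with $\theta_n(e_n)=-1$ and $\theta_n(e_i)=1$ for $i\ne n$. We also view these as characters of $G$. For $n\ge0$, define a homomorphism $\sigma_n:A\to V$ by
$$\sigma_n(a)=\sum_{e\in E}\theta_n(e)a(e).$$
For $a\in A$ and $g\in G$, we have
\begin{align}
\sigma_n(a^g)&=\theta_n(g)\sigma_n(a),\label{eq:twist}\\
\sigma_n(a)&=\sigma_0(a)\quad\text{if }n\ge1\text{ and }a\in G_{n-1}.\label{eq:low}
\end{align}
Moreover, $\chi_n(a)$ is the coefficient of $z_n$ in $\sigma_0(a)$.

Let $S_1,S_2,\dots$ be a list of the finite subsets of $G$ that generate a subgroup containing $\Gamma_0$. Put $C_k=S_k^+\cap A$, a subsemigroup of $A$.

\begin{lemma}\label{lem:rich}
For all $k\ge1$ and $n\ge0$, the span of $\sigma_n(C_k)$ has infinite dimension.
\end{lemma}
\begin{proof}
Put $H=\langle S_k\rangle$ and $D=\langle C_k\rangle$. Let $g\in S_k$, and choose $l\ge2$ with $g^l\in A$. For $c\in C_k$, the elements $g^l$, $gcg^{l-1}$ and $g^{l-1}cg$ lie in $C_k$. Hence $gcg^{-1}$ and $g^{-1}cg$ lie in $D$, and so $D$ is normal in $H$.

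The images of the elements of $S_k$ in $H/D$ have finite order, so $H=S_k^+D$. As $D\le A$, this gives $H\cap A=C_kD=D$. In particular $V_0\le D$. Since $\sigma_n$ restricts to the identity on $V_0$, the span of $\sigma_n(C_k)$ contains $V_0$.
\end{proof}

\begin{lemma}\label{lem:choice}
There are integers $0=n_0<n_1<n_2<\cdots$ and elements $w_k\in C_k$ such that, with $\tau_j=\sigma_{n_j}$, the following hold for all $k\ge1$ and $j\ge0$:
\begin{align}
&w_1,\dots,w_k\in G_{n_k-1},\label{eq:level}\\
&\tau_j(w_k)\notin U_{k,j}:=\Span\{b_1,\dots,b_k,\tau_j(w_1),\dots,\tau_j(w_{k-1})\}.\label{eq:independent}
\end{align}
\end{lemma}
\begin{proof}
Suppose that $w_i$ and $n_i$ have been chosen for $i<k$. For each $j<k$, Lemma~\ref{lem:rich} gives $c_j\in C_k$ with $\tau_j(c_j)\notin U_{k,j}$. For a positive integer $y$, the element $c(y)=\sum_{i=0}^{k-1}y^ic_i$ lies in $C_k$. Modulo $U_{k,j}$, the vector $\tau_j(c(y))$ is a non-zero polynomial in $y$. So, for large $y$, the element $w_k=c(y)$ satisfies~\eqref{eq:independent} for all $j<k$. Now choose $n_k>n_{k-1}$ satisfying~\eqref{eq:level}.

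When $j\ge k$, the maps $\tau_j$ and $\tau_0$ agree on $w_1,\dots,w_k$, by~\eqref{eq:low} and~\eqref{eq:level}. So~\eqref{eq:independent} holds for these $j$ too.
\end{proof}

By~\eqref{eq:independent}, for each $j$ the vectors $\tau_j(w_1),\tau_j(w_2),\dots$ are linearly independent. Define
$$N=\big\{a\in A\ \big|\ \tau_j(a)\in\Span\{\tau_j(w_k)\mid k\ne j\}\text{ for every }j\ge1\big\}.$$
By~\eqref{eq:twist}, $N$ is a normal subgroup of $G$. Part~\eqref{counter1} of Theorem~\ref{thm:counter} follows from the next proposition.

\begin{proposition}
The countable group $R=G/N$ has a generating cone, and no generating cone in $R$ is regular.
\end{proposition}
\begin{proof}
\textsc{Existence of a generating cone.} We first show that $\chi_n(a)=0$ whenever $n\ge1$ and $a\in N\cap G_n$. We may assume that $\tau_0(a)\ne0$. Choose $j$ so large that $n_j>n$ and $\tau_0(a)\in\Span\{b_1,\dots,b_j\}$. By~\eqref{eq:low} and the definition of $N$,
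$$\tau_0(a)=\tau_j(a)=\sum_{k=1}^{l}q_k\tau_j(w_k)$$
for some rational numbers $q_k$, where $q_l\ne0$ and $l\ne j$. If $l>j$, then $\tau_j(w_l)\in U_{l,j}$, contrary to~\eqref{eq:independent}. Thus $l<j$, and~\eqref{eq:low} and~\eqref{eq:level} give
\begin{equation}\label{eq:expand}
\tau_0(a)=\sum_{k=1}^lq_k\tau_0(w_k).
\end{equation}

Suppose that $n_l>n$. Then $\tau_l$ and $\tau_0$ agree on $a,w_1,\dots,w_l$, so $\tau_l(a)=\sum_{k=1}^lq_k\tau_l(w_k)$ with $q_l\ne0$. As the vectors $\tau_l(w_k)$ are linearly independent, this contradicts $a\in N$. Hence $n_l\le n$, and so $w_1,\dots,w_l\in G_{n-1}$. By~\eqref{eq:expand}, the coefficient of $z_n$ in $\tau_0(a)$ is zero, as required.

Now let
$$P_0=\bigcup_{n\ge1}\{g\in G_n\mid\chi_n(g)>0\}.$$
This is a subsemigroup of $G$, because $\chi_n$ vanishes on $G_{n-1}$. It contains $z_nG_{n-1}$ for every $n\ge1$, so it generates $G$. We have just proved that $P_0\cap N=\emptyset$. Therefore the image of $P_0$ in $R$ is a generating cone.

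\smallskip
\noindent\textsc{Failure of regularity.} Let $k\ge1$ and $g\in G$, and put $a=w_k^g-\theta_{n_k}(g)w_k$. By~\eqref{eq:twist},
$$\tau_j(a)=\big(\theta_{n_j}(g)-\theta_{n_k}(g)\big)\tau_j(w_k).$$
This is zero when $j=k$, and is a multiple of $\tau_j(w_k)$ otherwise. So $a\in N$. Hence the image of $w_k$ in $R$ generates a normal subgroup, and is inverted by the image of $e_{n_k}$.

Let $P$ be any generating cone in $R$. Its preimage in $G$ is a subsemigroup that generates $G$. Since $\Gamma_0$ is finitely generated, this preimage contains some $S_k$, and therefore contains $w_k$. Thus the image $w$ of $w_k$ lies in $P$. In particular $w$ has infinite order, and as it is conjugate to its inverse, it is not central. By Lemma~\ref{lem:wreath}~\eqref{w2}, $P$ is not regular.
\end{proof}

\subsection{A left-orderable example}

Let $\omega_1$ be the first uncountable ordinal, and let
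$$T=\langle a_\alpha\ (\alpha<\omega_1)\mid a_\beta^{-1}a_\alpha a_\beta=a_\alpha^{-1}\text{ for }\alpha<\beta\rangle.$$
Put $T_\beta=\langle a_\alpha\mid\alpha<\beta\rangle$. The group $T$ is an iterated semidirect product, with $T_{\beta+1}=T_\beta\rtimes\langle a_\beta\rangle$. So each $g\in T$ is uniquely a product of powers $a_\alpha^{k_\alpha(g)}$, taken in increasing order of $\alpha$, with almost all exponents zero. The elements whose last non-zero exponent is positive form the positive cone of a left order. This is a generating cone.

The elements $v_\alpha=a_\alpha^2$ form a basis of a free abelian normal subgroup $A$, and $T/A$ is an elementary abelian $2$-group. Thus $T$ is metabelian. We write $A$ additively. Conjugation by $g\in T$ multiplies the coordinate of $v_\alpha$ by
\begin{equation}\label{eq:sign}
(-1)^{\sum_{\delta>\alpha}k_\delta(g)}.
\end{equation}
Part~\eqref{counter2} of Theorem~\ref{thm:counter} follows from our final proposition.

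\begin{proposition}
No generating cone in $T$ is regular.
\end{proposition}
\begin{proof}
Let $P$ be a generating cone. As $T/A$ has exponent $2$, the semigroup $P$ maps onto $T/A$. Choose $p_\beta\in P\cap a_\beta A$ for each $\beta<\omega_1$. Choose also $u\in P\cap A$, and an index $\gamma$ at which $u$ has a coordinate $c\neq0$. Put $v=2cv_\gamma$, so that $K=\langle v\rangle$ is a non-trivial normal subgroup of $T$.

A countable subset of $T$ lies in some $T_\beta$ with $\beta<\omega_1$. Iterating this observation $\omega$ times, we find a limit ordinal $\lambda<\omega_1$ such that $u\in T_\lambda$ and $p_\beta\in T_\lambda$ for all $\beta<\lambda$. Let $H$ be the subgroup of index $2$ consisting of the elements $g$ for which $\sum_{\delta\ge\lambda}k_\delta(g)$ is even. Then $K\le H$.

Let $x\in P\setminus H$. Choose $\beta$ with $\gamma+1<\beta<\lambda$ such that $u\in T_\beta$ and $k_\delta(x)=0$ whenever $\beta\le\delta<\lambda$. Let $A^*$ be the subgroup generated by the $v_\alpha$ with $\beta\le\alpha<\lambda$. By~\eqref{eq:sign}, $x$ inverts $A^*$.

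Consider the elements $h=p_\beta$ and $g=p_\beta p_\gamma p_{\gamma+1}$ of $P\cap T_\lambda$. By~\eqref{eq:sign}, $h$ negates exactly the coordinates below $\beta$, and $g$ negates exactly the coordinates below $\beta$ other than $\gamma$. Each of $g$ and $h$ centralises its own square, so $h^2\in A^*$ and $g^2\in A^*+\langle v_\gamma\rangle$.

For $y\in P\cap A$, the element $hyh=h^2+y^h$ lies in $P\cap A$, and so does $u'=gugu=g^2+v$. Hence $P$ contains the three elements
\begin{align*}
d&=g^2+h^2+(g^2)^h,\\
d+v&=u'+h^2+(g^2)^h,\\
d-v&=g^2+h^2+(u')^h.
\end{align*}
The coordinates of $g^2$ and $(g^2)^h$ at $\gamma$ cancel, so $d\in A^*$.

Returning to multiplicative notation, we have $dxd=x$. Therefore $xv^{\pm1}=d\cdot x\cdot dv^{\pm1}\in P$. As $v$ does not depend on $x$, this shows that $P\setminus H$ is a union of cosets of $K$. By Lemma~\ref{lem:wreath}~\eqref{w1}, $P$ is not regular.
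\end{proof}

\end{document}
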